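\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\newcommand{\Sn}{\mathbf{S}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\title{Stabilization of the Iterated Lehmer Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lehmer code, read from left to right, replaces each entry of a sequence by the number of smaller entries that precede it. It turns a permutation into an inversion sequence, and repeated application leads to a fixed point. Allagan, Gao and Testart showed that a permutation of length $n$ needs at most $n-1$ steps, and asked for the asymptotic growth of the expected number of steps. In this paper, we determine the growth exponent: a random permutation needs $n^{1-o(1)}$ steps, both in expectation and with high probability. The growth is not linear, however, since $(1+o(1))n/\log n$ steps suffice. We also show that the number of entries still moving after $t$ steps is $n^{1+o(1)}/t$, for all $t$ up to $n^{1-o(1)}$.
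\end{abstract}

\section{Overview}

For an integer sequence $\sigma=(\sigma_1,\ldots,\sigma_n)$, define $\Theta(\sigma)$ by
\[
\Theta(\sigma)_k=|\{l<k \mid \sigma_l<\sigma_k\}|.
\]
The result belongs to the set $\I_n$ of \emph{inversion sequences}, the integer sequences $(e_1,\ldots,e_n)$ with $0\le e_k<k$. On the set $\Sn_n$ of permutations, $\Theta$ is a bijection onto $\I_n$; up to reversal it is the Lehmer code \cite{Lehmer}. The \emph{stabilization time} $T(\pi)$ of $\pi\in\Sn_n$ is the least $t\ge1$ for which $\Theta^t(\pi)$ is fixed by $\Theta$. For example, $T(462513)=3$, since
\[
462513\ \mapsto\ 010202\ \mapsto\ 010304\ \mapsto\ 010305\ \mapsto\ 010305 .
\]

The iteration was studied in 2003 by \v{S}uni\'{k} \cite{Sunik}, who showed that it stops within $O(n^2)$ steps and that its fixed points are counted by the Catalan numbers. Recently, Allagan, Gao and Testart \cite{AGT} proved the sharp bound $T(\pi)\le n-1$ for $n\ge 2$. They also showed that the permutations with $T(\pi)\le2$ are counted by the semi-Baxter numbers, and gave an upper bound for the number of permutations that stabilize within a given time. Their Problem~7.1 asks for the asymptotic growth of $\E T_n$, where $T_n$ is the stabilization time of a uniformly random element of $\Sn_n$.

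Our main result is that, with probability tending to $1$,
\begin{equation}\label{main}
\frac nQ\ \le\ T_n\ \le\ (1+o(1))\frac{n}{\log n},
\qquad\text{where}\quad Q=\exp\bigl(7(\log n)^{2/3}\log\log n\bigr),
\end{equation}
and that $\E T_n$ satisfies the same bounds. Thus $\log \E T_n/\log n\to1$, while $\E T_n/n\to0$. This settles the growth exponent. It does not give the order of $\E T_n$ up to a constant factor, nor the limit law that is also asked for in \cite{AGT}.

We regard the entries as points moving to the right along a line. A point gains speed by overtaking other points, so a lower bound for $T_n$ must limit overtaking. The key fact is that a moving point lowers the speed available at the sites that it leaves behind. Overtaking one moving point therefore makes it harder to overtake the next.

In Section 2 we identify the fixed point as the array of {\bf nearest smaller entries}, and deduce the {\bf upper bound}. In Section 3 we show that, for almost all inversion sequences, speeds vary slowly from site to site. In Section 4 we prove the {\bf overtaking bound} and deduce the {\bf lower bound}. The same argument estimates the number $U_t$ of positions at which $\Theta^t(\pi)$ differs from the fixed point. Table~\ref{summary} collects the results.

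\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Quantity & Lower bound & Upper bound & Reference\\
\hline
$\max_\pi T(\pi)$ & $n-1$ & $n-1$ & \cite{AGT}\\
$T_n$ and $\E T_n$ & $n/Q$ & $(1+o(1))n/\log n$ & Theorems \ref{thm:upper} and \ref{thm:lower}\\
$U_t$, for $1\le t\le n/Q$ & $n/(tQ)$ & $n(\log n)^4/t$ & Theorem \ref{thm:lower}\\
\hline
\end{tabular}
\caption{Stabilization of $\Theta$ on $\Sn_n$. The bounds on $T_n$ and $U_t$ hold with probability tending to $1$.}
\label{summary}
\end{table}

Throughout, $n$ is sufficiently large, logarithms are natural, and $L=\log n$. Intervals are sets of integers. All $O(\cdot)$ and $o(\cdot)$ estimates are uniform in the other parameters. We write $e(t)=\Theta^t(\pi)$ for $t\ge1$, and $e=e(1)$. For uniform $\pi$, the entries $e_k$ are independent, and $e_k$ is uniform on $[0,k)$.

\section{The fixed point and an upper bound}

\subsection{Entries as moving points: probes}

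For $1\le j\le n+1$ and $0\le x<j$, define the \emph{speed}
\[
w^j_t(x)=|\{l \mid x<l<j,\ e_l(t)<x\}|.
\]
Every $l\le x$ has $e_l(t)<x$, so $|\{l<j\mid e_l(t)<x\}|=x+w^j_t(x)$. For $0\le y<j$, define the \emph{probe} $X^j_y$ by
\[
X^j_y(1)=y,\qquad X^j_y(t+1)=X^j_y(t)+w^j_t\bigl(X^j_y(t)\bigr).
\]
This is the trajectory that entry $j$ would follow if $e_j$ were $y$. It stays in $[0,j)$, it depends only on $e_1,\ldots,e_{j-1}$, and $e_j(t)=X^j_{e_j}(t)$. We abbreviate $w_t=w_t^{n+1}$.

The following extends to probes the basic monotonicity properties of $\Theta$ in \cite{AGT}.

\begin{observation}\label{obs}
\begin{enumerate}
\item[(i)] $X^j_y(t)$ is weakly increasing in each of $j$, $y$ and $t$. In particular, if $k\le l$ and $e_k\le e_l$, then $e_k(t)\le e_l(t)$ for all $t$.
\item[(ii)] $w^j_t(x)$ is weakly decreasing in $t$. So a probe that rests for one step rests forever.
\item[(iii)] If $l<j$ and $e_l(s)<X^j_y(s)$, then $e_l(t)<X^j_y(t)$ for all $t\ge s$.
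\end{enumerate}
\end{observation}

\begin{proof}
Speeds are nonnegative, and $|\{l<j\mid e_l(t)<x\}|$ is weakly increasing in $j$ and $x$. This gives (i), and (ii) follows. For (iii), every index counted by $e_l(s+1)$ is counted by $X^j_y(s+1)$, and so is $l$ itself.
\end{proof}

\subsection{The fixed point: nearest smaller entries}

Let $p(k)$ be the largest $l<k$ with $\pi_l<\pi_k$, or $0$ if there is none. Note that $e_k\le p(k)$, that $e_l\ge e_k$ for $p(k)<l<k$, and that $e_{p(k)}<e_k$ if $p(k)>0$.

\begin{theorem}\label{thm:fixed}
The fixed point reached from $\pi$ is $(p(1),\ldots,p(n))$.
\end{theorem}

\begin{proof}
Put $y=e_k$ and $p=p(k)$. For $p<l<k$, Observation \ref{obs}(i) gives $e_l(t)\ge X^{p+1}_y(t)$. By induction on $t$, these indices are never counted by entry $k$, and $e_k(t)=X^{p+1}_y(t)\le p$. If $p>0$, then $e_p(t)<e_k(t)$ for all $t$, by Observation \ref{obs}(iii). So the index $p$ contributes to the speed of entry $k$ for as long as $e_k(t)<p$.
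\end{proof}

For $\pi=462513$ this gives $(0,1,0,3,0,5)$, as found above.

\subsection{The upper bound: left-to-right minima}

\begin{theorem}\label{thm:upper}
We have $\E T_n\le(1+o(1))n/L$, and $T_n\le(1+o(1))n/L$ with probability tending to $1$.
\end{theorem}

\begin{proof}
Let $m=\lfloor n/L^2\rfloor$. For $1\le x\le n-m$, let $r(x)$ be the number of $k\in(x,x+m]$ with $\pi_k=\min(\pi_x,\ldots,\pi_k)$. By Theorem \ref{thm:fixed}, each such $k$ has $e_k(t)\le p(k)<x$ at all times. Hence $w^j_t(x)\ge r(x)$ whenever $x+m<j$.

Call $x\in[0,n)$ \emph{slow} if $x=0$, if $x>n-m$, or if $r(x)<L-L^{2/3}$. Let $s$ be the number of slow sites. Entry $j$ moves at every step until it stops, and it leaves each site at most once. At most $s$ of its moves start at slow sites, and at most $m$ start in $[j-m,j)$. All other moves have length at least $L-L^{2/3}$. Therefore
\[
T(\pi)\le 1+s+m+\frac{n}{L-L^{2/3}} .
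\]
Successive relative ranks in a uniform permutation are independent. So $r(x)$ is a sum of independent Bernoulli variables with means $\frac12,\ldots,\frac1{m+1}$, and its mean is $L-O(\log L)$. Chernoff's bound gives $\Prob(r(x)<L-L^{2/3})\le\exp(-L^{1/3}/8)$. Thus $\E s=O(n/L^2)$. This proves the first claim, and Markov's inequality gives the second.
\end{proof}

\section{Typical inversion sequences}

\subsection{Counting entries in rectangles}

For $1\le t\le n$ and intervals $I\subseteq[1,n]$ and $V\subseteq[0,n)$, put
\[
\mu_t(I,V)=\sum_{k\in I}\frac1k\,\bigl|\{y\in[0,k)\mid X^k_y(t)\in V\}\bigr|.
\]
Call $e\in\I_n$ \emph{typical} if, for all such $t$, $I$ and $V$,
\begin{equation}\label{typical}
\tfrac12\mu_t(I,V)-L^2\ \le\ |\{k\in I\mid e_k(t)\in V\}|\ \le\ 2\mu_t(I,V)+L^2 .
\end{equation}

\begin{proposition}\label{prop:typical}
A uniform $e\in\I_n$ is typical with probability at least $1-2n^5\exp(-L^2)$.
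\end{proposition}

\begin{proof}
This is the usual exponential moment argument. Let $\xi_k$ be the indicator of $e_k(t)\in V$. Its conditional mean $\beta_k$ given $e_1,\ldots,e_{k-1}$ is the $k$th term of $\mu_t(I,V)$. Both $\exp(\xi_k-2\beta_k)$ and $\exp(\beta_k/2-\xi_k)$ have conditional mean at most $1$, so their products over $k\in I$ have mean at most $1$. By Markov's inequality, each side of \eqref{typical} fails with probability at most $\exp(-L^2)$. There are at most $n^5$ triples $(t,I,V)$ with $I$ and $V$ nonempty.
\end{proof}

{\bf From here on, $e$ is a fixed typical sequence.} We record three consequences of the case $t=1$:
\begin{align}
|\{k\in I\mid e_k<y\}|&\ge \frac y2\sum_{k\in I}\frac1k-L^2 &&\text{if } y\le\min I,\label{low}\\
|\{k\in I\mid e_k\in V\}|&\le \frac{4|I||V|}{n}+L^2 &&\text{if } I\subseteq(n/2,n],\label{boxup}\\
|\{k\in I\mid e_k\in V\}|&\ge \frac{|I||V|}{2n}-L^2 &&\text{if } I\subseteq(n/2,n]\text{ and } V\subseteq[0,n/2].\label{boxlow}
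\end{align}

\subsection{Large entries: rapid motion}

\begin{proposition}\label{prop:shrink}
Let $1\le x<k\le n$ and $1\le s\le t$, and suppose that $X^k_y(t)<x$. Then
\[
y<\frac{4L^2k}{k-x}\qquad\text{or}\qquad (t-s)\,y\le 4k\log\frac{k-X^k_y(s)}{k-x}.
\]
\end{proposition}

\begin{proof}
Suppose that the first alternative fails. Let $z$ be the position of the probe at a time in $[s,t]$, and put $d=k-1-z\ge k-x$. By Observation \ref{obs}(iii), every $l\in(z,k)$ with $e_l<y$ contributes to its speed. By \eqref{low}, the speed is at least $yd/(2k)-L^2\ge yd/(4k)$. So each step multiplies $d$ by at most $\exp(-y/(4k))$.
\end{proof}

\begin{proposition}\label{prop:U}
For $1\le t\le n$, we have $U_t\le nL^4/t$.
\end{proposition}

\begin{proof}
Zero entries never move, so let $y=e_k\ge1$. Put $t'=\lceil4nL/y\rceil+2$. Either $e_k(t')=k-1$, or Proposition \ref{prop:shrink} applies at time $t'$ with $s=1$ and $x=e_k(t')+1$, and its second alternative fails. In both cases $k-1-e_k(t')<4L^2n/y$. By Observation \ref{obs}(ii), the entry is at rest from time $5L^2n/y$ on. So every $k$ counted by $U_t$ has $e_k\le5L^2n/t$. By \eqref{typical} there are at most $2(1+5L^2n/t)(1+L)+L^2\le nL^4/t$ such $k$.
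\end{proof}

For $t\ge2$ and $k>x\ge1$, Proposition \ref{prop:shrink} with $s=1$ gives
\begin{equation}\label{beta}
\frac1k\,\bigl|\{y\mid X^k_y(t)<x\}\bigr|\ \le\ \frac1k+\frac{4L^2}{k-x}+\frac8t\log\frac{k}{k-x}.
\end{equation}
With the logarithm replaced by $L$, this holds trivially for $t=1$ as well.

\subsection{The speeds: slow variation}

Put $P=L^5$.

\begin{proposition}\label{prop:smooth}
Let $1\le t\le n$, $x\ge0$ and $g\ge1$. Then
\begin{align}
|\{k\in(x,x+g]\mid e_k(t)<x\}|&\le 9L^3(1+g/t),\label{right}\\
|\{k>x+g\mid x\le e_k(t)<x+g\}|&\le P(1+g/t).\label{left}
\end{align}
Consequently, whenever the arguments lie in $[0,n]$,
\begin{equation}\label{lip}
|w_t(x+g)-w_t(x)|\le P(1+g/t)\qquad\text{and}\qquad w_t(x)\le P(1+x/t).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{typical} and \eqref{beta}, the left side of \eqref{right} is at most $2(1+4L^2)(1+L)+16Lg/t+L^2$. This proves \eqref{right}. Write $P_0=9L^3$.

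For $t=1$, \eqref{left} is immediate from \eqref{typical}, so let $t\ge2$. Fix $y\ge1$, and suppose that $X^k_y(t)\in[x,x+g)$ for some $k\in(x+g,n]$. Let $k$ and $k'$ be the least and greatest such indices, and put $M=|\{l\in[k,k')\mid e_l<y\}|$. We claim that
\begin{equation}\label{Mbound}
M\le3P_0(1+g/t).
\end{equation}

Let $D(s)=X^{k'}_y(s)-X^k_y(s)\ge0$, so that $D(t)<g$. Up to time $t$ both probes lie to the left of $k$. Hence the $M$ indices contribute to every step of $X^{k'}_y$, and to no step of $X^k_y$. In particular $D(t)\ge M$. This proves \eqref{Mbound} when $t<2s_0$, where $s_0=\lceil P_0\rceil$.

Now let $t\ge2s_0$; we may assume $M\ge P_0$. If $z\le z'$ are the positions of the two probes at a time $s<t$, then \eqref{right} gives
\[
w^{k'}_s(z')\ \ge\ w^k_s(z')+M\ \ge\ w^k_s(z)-P_0(1+D(s)/s)+M .
\]
Thus $D(s+1)\ge(1-P_0/s)D(s)+M-P_0$. By induction,
\[
D(s)\ge\frac{M-P_0}{P_0+1}\,(s-s_0)\qquad(s_0\le s\le t).
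\]
Taking $s=t$ gives $M\le P_0+2(P_0+1)g/t$, which proves \eqref{Mbound}.

By \eqref{low} and \eqref{Mbound}, the value $y$ contributes at most
\[
\sum_{l=k}^{k'}\frac1l\ \le\ \frac{2M+2L^2+1}{y}\ \le\ \frac{7P_0(1+g/t)}{y}
\]
to $\mu_t((x+g,n],[x,x+g))$. The value $y=0$ contributes at most $1+L$. The total is $O(L^4)(1+g/t)$, and \eqref{left} follows from \eqref{typical}.

Finally, $w_t(x+g)-w_t(x)$ is the count in \eqref{left} minus the count in \eqref{right}, and $w_t(0)=0$.
\end{proof}

\subsection{The first steps: slow growth}

Put $t_0=\lceil L^{12}\rceil$.

\begin{proposition}\label{prop:early}
For $1\le y\le n$, we have $X^{n+1}_y(t_0)\le y\exp\bigl(O((\log L)^2)\bigr)$.
\end{proposition}

\begin{proof}
We first bound $w_t(x)$ for $x\ge1$ and $2\le t\le n$, by estimating $\mu_t((x,n],[0,x))$. Since $\sum_{x<k\le2x}\log\frac k{k-x}=\log\binom{2x}{x}\le2x$, the indices $k\le2x$ contribute $O(L^3+x/t)$, by \eqref{beta}.

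Let $k>2x$ and $X^k_z(t)<x$. By \eqref{low} with $I=[x,k)$, each of the first $t-1$ steps of this probe has length at least $\frac z2\log(k/x)-L^2$. Hence $z\le(2L^2+4x/t)/\log(k/x)$. As $\sum_{2x<k\le n}1/(k\log(k/x))=O(\log L)$, these indices contribute $O(L^3+(x/t)\log L)$.

By \eqref{typical}, $w_t(x)\le C(x/t)\log L+CL^3$ for an absolute constant $C$. Also $w_1(y)\le2yL+L^2$. Therefore
\[
X^{n+1}_y(t_0)\le(4yL^2+CL^3t_0)\prod_{t=2}^{t_0-1}\Bigl(1+\frac{C\log L}{t}\Bigr)\le y\exp\bigl(O((\log L)^2)\bigr).\qedhere
\]
\end{proof}

\section{The lower bound}

\begin{theorem}\label{thm:lower}
With probability at least $1-2n^5\exp(-L^2)$,
\[
\frac{n}{tQ}\le U_t\le\frac{nL^4}{t}\qquad\text{for all }1\le t\le n/Q,
\]
and hence $T_n\ge n/Q$. Also $\E T_n\ge n/Q$.
\end{theorem}

We deduce Theorem \ref{thm:lower} from a statement about a single probe. Put
\[
J=\lceil L^{2/3}\log L\rceil,\qquad K=\lceil L^{1/3}\log L\rceil,\qquad R=\exp(J).
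\]
Then $R=n^{o(1)}$, and $R$ exceeds every fixed power of $L$. For $0\le i\le JK$, let
\[
d_i=\tfrac n2\exp(-i/K),\qquad x_i=\lceil n-d_i\rceil,
\]
and write $x_*=x_{JK}$. Thus $n-x_*=(1+o(1))n/(2R)$. The interval $(x_{i-1},x_i]$ is \emph{cell} $i$; its length is $(1+o(1))d_i/K$.

\begin{proposition}\label{prop:slow}
If $R^2\le y\le n/R^3$, then $X^{n+1}_y(t)\le x_*$ for all $t\le n/(yR^3)$.
\end{proposition}

In Sections 4.1 and 4.2 we fix such an integer $y$ and write $a(t)=X^{n+1}_y(t)$. By Proposition \ref{prop:early},
\begin{equation}\label{start}
a(t_0)\le yR/2 .
\end{equation}
Every $l>x_*$ with $e_l<y$ satisfies $e_l(t)<a(t)$ at all times. So \eqref{low} gives
\begin{equation}\label{wmin}
w_t(z)\ \ge\ \frac{y}{5R}\ \ge\ \frac R5\qquad\text{whenever } a(t)\le z\le x_* .
\end{equation}
In particular, the probe has passed $x_*$ by time $n$.

\subsection{Overtaking: a logarithmic bound}

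Call an index $k$ \emph{tracked} if $x_0<k\le x_*$ and $yR\le e_k\le yR^2$. For such $k$, put
\[
N_k=\frac{e_k(n-k)}{n}\ \ge\ \frac{R^2}{3}.
\]
A tracked index $k$ is \emph{active} at time $t$ if $k-e_k(t)\ge(n-k)/(2K)$. An index that has become inactive stays inactive. A tracked index $k$ is \emph{caught by time $t$} if, at some time $s\in[t_0,t]$, it is active and $e_k(s)\le a(s)$. It is \emph{caught} if this happens for some $t$.

An active entry has a substantial speed of its own, and that speed falls only a bounded amount short of $w_t$.

\begin{observation}\label{obs:active}
Let $k$ be active at time $t$, and put $v_k=e_k(t+1)-e_k(t)$ and $W_k=w_t(e_k(t))$. Then
\[
0\le W_k-v_k\le5N_k\qquad\text{and}\qquad W_k\le26Kv_k .
\]
\end{observation}

\begin{proof}
The difference $W_k-v_k$ counts the $l>k$ with $e_l(t)<e_k(t)$. These have $e_l<e_k$, by Observation \ref{obs}(i), so \eqref{boxup} bounds their number by $5N_k$. Every $l\in(e_k(t),k)$ with $e_l<e_k$ contributes to $v_k$. So \eqref{low} gives $v_k\ge N_k/(4K)-1-L^2\ge N_k/(5K)$.
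\end{proof}

\begin{proposition}\label{prop:budget}
$\displaystyle\sum_{k\ \mathrm{caught}}\frac1{N_k}\le4500KL$.
\end{proposition}

\begin{proof}
We use an auxiliary random sample, in the spirit of Clarkson and Shor \cite{CS}. Mark the tracked indices independently, $k$ with probability
\[
\theta_k=\frac1{1500KN_k}.
\]
In this proof, $\Prob$ and $\E$ refer only to the marks. Our aim is to show that the caught indices have total weight $\sum\theta_k\le3L$.

\emph{The potential.} For $t\ge t_0$, let $\C_t$ be the set of indices caught by time $t$, and let $\A_t$ be the set of indices that are active at time $t$ and not in $\C_t$. The sets $\A_t$ decrease with $t$, and $\A_n$ is empty. Let $t_1$ be the first time $t\ge t_0$ with $\sum_{k\in\A_t}\theta_k<2L$. Every index caught after time $t_1$ belongs to $\A_{t_1}$. So it suffices to prove that
\begin{equation}\label{goal}
q_{t_1}\ge\frac1n,\qquad\text{where}\quad q_t=\prod_{k\in\C_t}(1-\theta_k).
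\end{equation}

For $x\le x_*$, define
\[
S_t(x)=\sum_{a(t)<z\le x}\frac1{w_t(z)},
\]
which measures the distance from the probe to $x$ in units of time. By \eqref{wmin}, $0\le S_t(x)\le n$. Let $m_t$ be the least value of $e_k(t)$ over marked $k\in\A_t$, or $x_*$ if there is no such $k$. Put
\[
Z_t=q_t\,\E S_t(m_t)\ \le\ nq_t .
\]
We will show that
\begin{equation}\label{step}
Z_{t+1}\ge\Bigl(1-\frac1{2Lt}\Bigr)Z_t-\frac{6P}{t}\qquad(t_0\le t<t_1).
\end{equation}
This is enough. Indeed, \eqref{start} gives $q_{t_0}=1$, and $m_{t_0}\ge yR$. So \eqref{start} and \eqref{lip} give
\[
Z_{t_0}\ge\frac{yR/3}{P(1+yR/t_0)}\ge\frac{t_0}{6P}\ge\frac{L^7}{6}.
\]
Since $\sum_{t_0\le t<n}1/t\le L$, iterating \eqref{step} yields $Z_{t_1}\ge L^7/12-6L^6\ge1$, and \eqref{goal} follows.

\emph{One step of one entry.} Fix $t\in[t_0,t_1)$. Write $a=a(t)$, $W=w_t(a)$ and $a'=a(t+1)=a+W$. For $a\le x\le x_*$, put
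\[
\eta(x)=\frac{P}{w_t(x)}+\frac Pt .
\]
By \eqref{wmin}, $\eta(x)\le\frac12$. By \eqref{lip},
\begin{equation}\label{local}
|w_t(z)-w_t(x)|\le\eta(x)\,w_t(x)\qquad\text{for } x\le z\le x+w_t(x).
\end{equation}
For $a'<z\le x_*$, let $\delta(z)=1/w_{t+1}(z)-1/w_t(z)\ge0$, and put $G(x)=\sum_{a'<z\le x}\delta(z)$.

Let $k\in\A_t$, with $x=e_k(t)$ and $x'=e_k(t+1)$. Then $a<x\le x'<x_*$, and
\[
S_{t+1}(x')=S_t(x)+G(x')+\sum_{x<z\le x'}\frac1{w_t(z)}-\sum_{a<z\le\min(a',x')}\frac1{w_t(z)} .
\]
(Both sides vanish if $x'\le a'$.) By \eqref{local} and Observation \ref{obs:active}, the first sum is at least
\[
\frac{v_k}{W_k(1+\eta(x))}\ \ge\ 1-\frac{5N_k}{W_k}-\eta(x),
\]
and the second is at most $1+2\eta(a)$. Since $P\le N_k$, we obtain
\begin{equation}\label{one}
S_{t+1}(e_k(t+1))\ \ge\ S_t(e_k(t))+G(e_k(t+1))-\frac{6N_k}{W_k}-\frac{2P}{W}-\frac{3P}{t}.
\end{equation}

\emph{The average gain.} Let $k^*$ be the marked index in $\A_t$ with the least value of $e_k(t+1)$, with ties broken by index, and put $\nu_k=\Prob(k^*=k)$. Let $m=e_{k^*}(t)$ and $m'=e_{k^*}(t+1)$. If no index in $\A_t$ is marked, put $m=m'=x_*$. Since $t<t_1$, that event has probability at most $\exp(-2L)=n^{-2}$.

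The difference $w_t(z)-w_{t+1}(z)$ is the number of $l$ with $e_l(t)<z\le e_l(t+1)$. So each such $l$ contributes at least $1/w_t(z)^2$ to $\delta(z)$. Now
\[
\E G(m')=\sum_{a'<z\le x_*}\Prob(m'\ge z)\,\delta(z).
\]
Consider $k\in\A_t$ with $e_k(t)\ge a'$. The event $k^*=k$ requires that $k$ be marked and that $m'\ge e_k(t+1)$, and these two conditions are independent. Hence $\Prob(m'\ge z)\ge\nu_k/\theta_k$ for $z\le e_k(t+1)$. By \eqref{local} and Observation \ref{obs:active}, the $v_k$ sites crossed by entry $k$ contribute at least
\[
\frac{\nu_k}{\theta_k}\cdot\frac{v_k}{(3W_k/2)^2}\ \ge\ \frac{25\,\nu_kN_k}{W_k}
\]
to $\E G(m')$.

The remaining $k\in\A_t$ have $a<e_k(t)<a'$. For these, $W_k\ge W/2$, and so $k>e_k(t)+v_k\ge e_k(t)+g$, where $g=\lfloor W/(52K)\rfloor$. Cover $[a,a')$ by at most $53K$ intervals of length $g$ and apply \eqref{left} to each. This shows that there are at most $53KP(1+W/t)$ such $k$. As $\nu_k\le\theta_k$, the sum of $25\nu_kN_k/W_k$ over them is at most
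\[
\frac{25}{1500K}\cdot\frac2W\cdot53KP\Bigl(1+\frac Wt\Bigr)\le2\eta(a).
\]
Therefore $\E G(m')\ge25\sum_{k\in\A_t}\nu_kN_k/W_k-2\eta(a)$.

Apply \eqref{one} to $k^*$. When $k^*$ does not exist, use instead the trivial bound $S_{t+1}(x_*)\ge S_t(x_*)+G(x_*)-n$, which costs at most $1/n\le P/t$ on average. Using $N_k\ge P$ again, we get
\begin{equation}\label{avg}
\E S_{t+1}(m')\ \ge\ \E S_t(m)+19P\sum_{k\in\A_t}\frac{\nu_k}{W_k}-\frac{4P}{W}-\frac{6P}{t}.
\end{equation}

\emph{Absorbing the term $4P/W$.} Let $h=\lfloor tW/(2P)\rfloor$. By \eqref{lip}, $w_t(z)\le2W$ for $a\le z\le\min(a+h,n)$. Suppose that, with probability at least $\frac12$, the index $k^*$ exists and $m\le a+h$. Then $\sum_k\nu_k/W_k\ge1/(4W)$, and the second term on the right of \eqref{avg} exceeds $4P/W$.

Otherwise $m>a+h$ with probability at least $\frac13$. On that event $S_t(m)\ge h/(2W)\ge t/(5P)$. So by \eqref{wmin},
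\[
\frac{4P}{W}\le\frac{20P}{R}\le\frac{300P^2}{Rt}\,\E S_t(m)\le\frac{\E S_t(m)}{2Lt}.
\]
Since $m\ge m_t$, in both cases
\begin{equation}\label{almost}
\E S_{t+1}(m')\ge\Bigl(1-\frac1{2Lt}\Bigr)\E S_t(m_t)-\frac{6P}{t}.
\end{equation}

Finally, $\C_{t+1}\setminus\C_t\subseteq\A_t$. If an index in this difference is marked, then $m'\le a'$ and $S_{t+1}(m')=0$. In every case $m'\le m_{t+1}$, because $\A_{t+1}\subseteq\A_t$. The marks on $\C_{t+1}\setminus\C_t$ are independent of $m_{t+1}$, so $q_t\,\E S_{t+1}(m')\le Z_{t+1}$. Multiplying \eqref{almost} by $q_t\le1$ gives \eqref{step}.
\end{proof}

\subsection{Clear cells: the proof of Proposition \ref{prop:slow}}

Let $s_i$ be the last time $t$ with $a(t)\le x_i$, so that $t_0\le s_i<n$. Put $u=yR^2/n\le1/R$, and call an index $k$ \emph{high} if $e_k>yR^2$. By \eqref{boxup}, for $i\ge1$,
\begin{equation}\label{nothigh}
\text{at most $5ud_i$ indices $k>x_{i-1}$ are not high.}
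\end{equation}
Note that $ud_i\ge R^3/2$ and $ud_i=o(d_i/K)$.

For $1\le i\le JK-2$, call cell $i$ \emph{blocked} if some high index $k>x_{i+2}$ has $e_k(s_i)<a(s_i)$, and \emph{clear} otherwise. If cell $i$ is clear, then by Observation \ref{obs}(iii) no high index beyond $x_{i+2}$ contributes to the speed of the probe at any time $t\le s_i$.

\begin{observation}\label{obs:blocked}
The number of blocked cells is $o(JK)$.
\end{observation}

\begin{proof}
Let cell $i$ be blocked by $k$, and let $l$ be a tracked index in cell $i+2$. Then $l<k$ and $e_l<e_k$, so $e_l(s_i)\le e_k(s_i)<a(s_i)\le x_i$. Moreover $l-e_l(s_i)\ge x_{i+1}-x_i\ge(n-l)/(2K)$. So $l$ is caught.

The range $[yR,yR^2]$ contains $J$ disjoint intervals of the form $[v,2v)$. For each of them, \eqref{boxlow} provides at least $vd_i/(3Kn)$ indices $l$ in cell $i+2$ with $e_l\in[v,2v)$, and these have $N_l\le2vd_i/n$. Thus each blocked cell contributes at least $J/(6K)$ to the sum in Proposition \ref{prop:budget}. The number of blocked cells is therefore $O(K^2L/J)$, and $KL/J^2=O(1/\log L)$.
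\end{proof}

\begin{observation}\label{obs:clear}
Let $h$ and $i$ be clear cells with $i\ge h+3$, and put $\lambda=\log K+(i-h)/K$. Then
\begin{equation}\label{cell}
\sum_{s_{i-1}<t\le s_i}\Bigl(6uK+\frac{200\lambda}{t-s_h}\Bigr)\ \ge\ \frac12 .
\end{equation}
\end{observation}

\begin{proof}
For any clear cell $j$ and any $t_0\le t\le s_j$, \eqref{right} and \eqref{nothigh} give
\begin{equation}\label{jump}
a(t+1)\le a(t)+P+\frac Pt\bigl(x_{j+2}-a(t)\bigr)+5ud_j .
\end{equation}
Here $P/t=o(1)$, so the right side increases with $a(t)$. Taking $j=i$ and $t=s_{i-1}$ gives $a(s_{i-1}+1)\le x_{i-1}+o(d_i/K)$. Hence
\begin{equation}\label{cover}
\sum_{s_{i-1}<t\le s_i}w_t(a(t))=a(s_i+1)-a(s_{i-1}+1)\ge\frac{d_i}{2K}.
\end{equation}
Taking $j=h$ and $t=s_h$ in \eqref{jump} gives $x_h-a(s_h)=o(d_h)$, so $n-a(s_h)\le2d_h$.

Now fix $t\in(s_{i-1},s_i]$, and put $x=a(t)$ and $r=t-s_h\ge1$. Let $k$ be a high index counted by $w_t(x)$. Since cell $i$ is clear, $k-x\le x_{i+2}-x_{i-1}\le b$, where $b=4d_i/K$. Since cell $h$ is clear and $k>x>x_{h+2}$, we have $e_k(s_h)\ge a(s_h)$, and so $k-e_k(s_h)\le2d_h$. Proposition \ref{prop:shrink} with $s=s_h$ now gives
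\[
e_k\le\frac{4L^2n}{k-x}+\frac{4n}{r}\log\frac{2d_h}{k-x}.
\]
By \eqref{boxup}, for $1\le m\le b$ the number of these indices with $m/2<k-x\le m$ is at most $(16m/r)\log(4d_h/m)+O(L^2)$. Sum this over $m=b,b/2,b/4,\ldots$, noting that $\log(4d_h/b)=\lambda$. The number of high indices counted by $w_t(x)$ is then at most $32b(\lambda+1)/r+O(L^3)$. Together with \eqref{nothigh}, this gives
\[
w_t(a(t))\le6ud_i+\frac{200\lambda d_i}{K(t-s_h)} .
\]
Substituting in \eqref{cover} proves \eqref{cell}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Since $1/(24u)\ge n/(yR^3)$, it suffices to show that $s_{JK}\ge1/(24u)$. Suppose not.

Let $M=\lceil J/2\rceil$. By Observation \ref{obs:blocked}, taking every $K$th clear cell gives cells $i_0<i_1<\cdots<i_M$. For $0\le j<M$, put $\tau_j=s_{i_{j+1}}-s_{i_j}$; by \eqref{cover}, $\tau_j\ge1$. For $1\le j<M$, put
\[
\lambda_j=\log K+\frac{i_{j+1}-i_{j-1}}{K},\qquad\gamma_j=\frac{K}{800\lambda_j}.
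\]
Sum \eqref{cell} over the $K$ clear cells $i\in(i_j,i_{j+1}]$, with $h=i_{j-1}$. The time intervals are disjoint, so
\[
\frac K2\le6uK\tau_j+200\lambda_j\log\Bigl(1+\frac{\tau_j}{\tau_{j-1}}\Bigr).
\]
By assumption $6uK\tau_j<K/4$. Therefore
\[
\frac{\tau_j}{\tau_{j-1}}\ \ge\ \exp(\gamma_j)-1\ \ge\ \gamma_j\exp(\gamma_j/2)\ \ge\ \exp(\gamma_j/2-\lambda_j),
\]
where the last step uses $\gamma_j\ge1/\lambda_j$.

We have $\sum_j\lambda_j\le M\log K+2J\le J\log K$. By the Cauchy--Schwarz inequality,
\[
\sum_j\gamma_j\ge\frac{K(M-1)^2}{800J\log K}\ge\frac{JK}{4000\log K}.
\]
Consequently
\[
\log\tau_{M-1}\ge\frac{JK}{8000\log K}-J\log K .
\]
Here $JK/\log K=(3+o(1))L\log L$ and $J\log K=o(L)$. So $\tau_{M-1}>n$, which contradicts $s_{JK}<n$.
\end{proof}

\subsection{From probes to entries: the proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $e$ be typical. The upper bound on $U_t$ is Proposition \ref{prop:U}. For the lower bound, let $1\le t\le n/R^6$ and put $y=\lfloor n/(tR^3)\rfloor$. Then Proposition \ref{prop:slow} applies, and $X^{n+1}_y(t)\le x_*$.

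Split $(x_*,n]$ into two intervals, each of length at least $n/(5R)$. By \eqref{boxlow}, the first contains an index $l$ with $e_l<y/2$, and the second contains at least $y/(40R)$ indices $k$ with $y/2\le e_k\le y$. For each such $k$ we have $l<k$ and $e_l<e_k$, so $p(k)\ge l>x_*$. On the other hand, $e_k(t)\le X^{n+1}_y(t)\le x_*$. By Theorem \ref{thm:fixed}, entry $k$ has not reached its final value. Hence
\[
U_t\ \ge\ \frac{y}{40R}\ \ge\ \frac{n}{tR^6}\ >\ 0 .
\]
In particular $T(\pi)\ge n/R^6$. Since $2R^6\le Q$, all the assertions now follow from Proposition \ref{prop:typical}.
\end{proof}

\section{Concluding remarks}

Theorems \ref{thm:upper} and \ref{thm:lower} prove \eqref{main}. A random permutation therefore has the same stabilization exponent as the worst one, although it stabilizes faster by at least a logarithmic factor.

The main question left open is the size of that factor. The proof of Theorem \ref{thm:upper} counts only those contributions to the speed that are still present at the fixed point. Is the rest of the speed negligible for the slowest entry, so that $\E T_n\sim n/\log n$? Our lower bound cannot decide this. Proposition \ref{prop:budget} allows an amount of overtaking that grows with $\log n$, and spreading that amount over many scales of indices and values is what produces the factor $Q$.

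Two further questions are suggested by Theorem \ref{thm:lower}. What is the exact order of $U_t$ when $t=n^{\alpha}$ with $0<\alpha<1$? And is $T_n$ concentrated, in the sense that $T_n/\E T_n\to1$ in probability?

\begin{thebibliography}{9}

\bibitem{AGT}
Julian Allagan, Shanzhen Gao, and Benjamin Testart.
\newblock Iterating the Lehmer code on inversion sequences: Catalan fixed points and finite stabilization.
\newblock Preprint, arXiv:2608.24476, 2026.

\bibitem{CS}
Kenneth L. Clarkson and Peter W. Shor.
\newblock Applications of random sampling in computational geometry, II.
\newblock {\em Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{Lehmer}
D.~H. Lehmer.
\newblock Teaching combinatorial tricks to a computer.
\newblock In {\em Combinatorial Analysis}, Proc. Sympos. Appl. Math., Vol.~10, pages 179--193. Amer. Math. Soc., 1960.

\bibitem{Sunik}
Zoran \v{S}uni\'{k}.
\newblock Self-describing sequences and the Catalan family tree.
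\newblock {\em Electron. J. Combin.}, 10:\#N5, 2003.

\end{thebibliography}

\end{document}
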